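\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Conformal dimension of product measures: a short proof]{A short proof of the Bate--Orponen theorem on the conformal dimension of product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Cd}{\dim_{\mathrm{C}}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

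\begin{document}

\begin{abstract}
Let $d \geq 2$ and $0 \leq t < d-1$. D. Bate and T. Orponen found a compact set $E \subset \R^{d-1}$ with $0 < \calH^{t}(E) < \infty$ such that quasisymmetric embeddings $F \colon [0,1] \times E \to \R^{d}$ can push $\calH^{1+t}|_{[0,1] \times E}$ forward to measures of arbitrarily small dimension. We give a short, self-contained proof. The embedding is
\[ F(x,y) = (f(x), f(x+y_{1}), \ldots, f(x+y_{d-1})), \]
where $f$ is the distribution function of a singular measure on $\R$ which changes by at most a bounded factor under translation by any coordinate of a point of $E$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note rests on the following two definitions.

\begin{definition}[Quasisymmetric embeddings]
An injection $F \colon X \to Y$ between metric spaces is a \emph{quasisymmetric embedding} if some homeomorphism $\eta$ of $[0,\infty)$ satisfies
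\[ \frac{d_{Y}(F(p),F(a))}{d_{Y}(F(p),F(b))} \leq \eta\left(\frac{d_{X}(p,a)}{d_{X}(p,b)}\right), \qquad p,a,b \in X, \quad p \neq b. \]
\end{definition}

\begin{definition}[Conformal dimension of sets and measures]
For a metric space $X$, let $\Cd X$ be the infimum of the Hausdorff dimensions of its quasisymmetric images. For a Borel measure $\nu$, put
\[ \Hd \nu := \inf\{\Hd S : \nu(S^{c}) = 0\} \quad \text{and} \quad \Cd \nu := \inf_{F} \Hd F_{\sharp}\nu, \]
where $F$ runs over the quasisymmetric embeddings of the support of $\nu$ into metric spaces, and $F_{\sharp}\nu(S) := \nu(F^{-1}(S))$.
\end{definition}

The notion for spaces is due to Pansu \cite{Pa}, and the notion for measures to Bate and Orponen \cite{BO}. The two behave very differently. By work of Bishop and Tyson \cite{BT}, see also \cite[Proposition 4.1.11]{MT}, no quasisymmetric map lowers the Hausdorff dimension of $[0,1] \times E$ when $E \subset \R^{d-1}$ is compact. On the other hand, Tukia \cite{Tu} showed that quasisymmetric self-maps of $[0,1]$ can send sets of full length to sets of arbitrarily small dimension. The main theorem of \cite{BO} carries Tukia's phenomenon over to products.

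\begin{thm}[Bate--Orponen]\label{main}
Let $d \geq 2$ and $0 \leq t < d-1$. There is a compact set $E \subset \R^{d-1}$ with $0 < \calH^{t}(E) < \infty$ for which the measure $\nu := \calH^{1+t}|_{[0,1] \times E}$ has the following property: every $\epsilon > 0$ admits a quasisymmetric embedding $F \colon [0,1] \times E \to \R^{d}$ with $\Hd F_{\sharp}\nu < \epsilon$. In particular, $\Cd \nu = 0$.
\end{thm}

The equation $\Cd \nu = 0$ has since been established for many other measures. Orponen \cite{O} proved it for all locally finite Borel measures on $\R$, and Romney \cite{R} for Lebesgue measure on $\R^{d}$. Recently Qiu and Wang \cite{QW} showed that a locally finite Borel measure has conformal dimension either zero or infinity, and always zero in a doubling metric space. Their result contains the last sentence of Theorem \ref{main}. However, the theorems of \cite{R,QW} allow an arbitrary metric space as the target, whereas Theorem \ref{main} also asserts that the image can be placed in the original space $\R^{d}$.

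Our purpose is to give a short proof of the whole of Theorem \ref{main}. It goes through the next statement, in which $\calL$ is Lebesgue measure on $[0,1]$.

\begin{thm}\label{technical}
Let $d \geq 2$ and $0 \leq t < d-1$. There are a compact set $E \subset \R^{d-1}$ with $0 < \calH^{t}(E) < \infty$ and a Borel set $G \subset [0,1]$ with $\calL(G) = 1$ such that, for every $\epsilon > 0$, some quasisymmetric embedding $F \colon [0,1] \times E \to \R^{d}$ satisfies
\[ \Hd F(G \times E) < \epsilon. \]
Consequently, $\Hd F_{\sharp}(\calL \times \sigma) < \epsilon$ for all Radon measures $\sigma$ on $E$ at once.
\end{thm}

This includes the stronger form of the main theorem in \cite{BO}, which is stated there for a dense set of exponents $t$. To deduce Theorem \ref{main}, one only has to know that $\nu$ gives no mass to $([0,1] \setminus G) \times E$. That is checked in Appendix \ref{app}.

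Apart from basic measure theory, the one fact we quote is the \emph{mass distribution principle} \cite[Chapter 4]{Fa}: if a Borel probability measure on a compact set $X \subset \R^{k}$ gives mass at most $2^{-sn}$ to each half-open dyadic cube of side $2^{-n}$, for all $n \geq 1$, then $\calH^{s}(X) > 0$.

\subsection{Notation}
We write $\N = \{1,2,\ldots\}$ and $\|x\| := \dist(x,\Z)$ for $x \in \R$. Points of $\R^{d}$ are written as $(x,y)$, with $x \in \R$ and $y = (y_{1},\ldots,y_{d-1})$. The constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $t$ and the parameter $\lambda$ of Section \ref{measure}, but on nothing else.

\subsection{Outline of the proof in the case $d = 2$}
Let $f$ be the distribution function of a very singular doubling measure $\mu$ on $\R$. The map $f \times f$ is not quasisymmetric on the plane, because $f$ may stretch by very different amounts near the two coordinates of a point. Suppose, however, that
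\begin{equation}\label{idea}
\mu(I + y) \sim \mu(I) \quad \text{for all intervals } I \subset \R \text{ and all } y \in E.
\end{equation}
Then $f$ stretches by comparable amounts near $x$ and near $x + y$, at every scale. So $f \times f$ is quasisymmetric on the union of the \emph{diagonal} lines $\{(x,x+y) : x \in \R\}$, $y \in E$, and we may take $F(x,y) = (f(x),f(x+y))$.

To arrange \eqref{idea}, we let $\mu$ have the formal density $e^{-\lambda V}$, where $V(x) = \sum_{k \in A} \|2^{k}x\|$ and $A \subset \N$. Since $V$ is subadditive, a translation by $y$ changes $\mu$ by a factor of at most $e^{\lambda V(y)}$. This one inequality gives both the doubling property and \eqref{idea}, provided that the binary digits of the points of $E$ vanish on $A$ and for a while after each block of $A$. If $A$ has a small positive density, then $E$ can still have dimension close to one, while a large $\lambda$ makes $\mu$ as singular as we wish.

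Several ideas are taken from \cite{BO}: a Cantor set with long gaps between the scales at which it branches, a product-type measure which oscillates only inside those gaps and leaves a growing margin, and the comparison of $|F(p) - F(q)|$ with the measure of an interval. Quasi-invariance of Riesz products under translations is a classical theme, see \cite{HMP}, and sets on which series like $V$ converge were studied by Erd\H{o}s and Taylor \cite{ET}. The passage from doubling measures to quasisymmetric maps of $\R$ goes back to \cite{BA}, and the final covering argument is of the kind used in \cite{Tu,BO,R}.

What is new is the use of \eqref{idea} to restrict a product map to diagonal lines. In \cite{BO}, the embedding is $(f(x),g(x,y))$, and most of the work goes into building the function $g$ from a Carleson series and estimating it from both sides. Here that work is replaced by the few lines of Section \ref{relation}.

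\section{Constructions}

Fix $d \geq 2$ and $0 \leq t < d - 1$ for the rest of the paper.

\subsection{Construction of the set}
Put
\[ \kappa := \frac{t}{d-1} \in [0,1) \quad \text{and} \quad n_{j} := \left\lceil \frac{j(j+1)}{1-\kappa} \right\rceil, \quad j \geq 0. \]
For $j \geq 1$ we have $n_{j} - n_{j-1} \geq 2j$. So we may split $\{n_{j-1}+1,\ldots,n_{j}\}$ into three consecutive blocks $D_{j},A_{j},B_{j}$, in this order, with $\card A_{j} = \card B_{j} = j$. The block $D_{j}$ may be empty. Let $A := \bigcup_{j} A_{j}$ and $D := \bigcup_{j} D_{j}$, and define the compact sets
\[ C := \Big\{ \sum_{m \in D} \omega_{m}2^{-m} : \omega_{m} \in \{0,1\} \Big\} \subset [0,1] \quad \text{and} \quad E := C^{d-1}. \]
Since $\card(A \cap [1,n_{j}]) = j(j+1)/2$ and $n_{j+1}/n_{j} \to 1$, the set $A$ has positive density:
\begin{equation}\label{density}
\lim_{n \to \infty} \frac{\card(A \cap [1,n))}{n} = \theta := \frac{1-\kappa}{2} > 0.
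\end{equation}

\begin{lemma}\label{size}
For each $j \geq 1$, the set $E$ is covered by $\lesssim 2^{tn_{j}}$ cubes of side $2^{-n_{j}}$. Also, $E$ carries a probability measure $\sigma_{0}$ giving mass at most $2^{-tn}$ to each half-open dyadic cube of side $2^{-n}$, $n \geq 1$. Hence $0 < \calH^{t}(E) < \infty$.
\end{lemma}

\begin{proof}
Let $N(n) := \card(D \cap [1,n])$. Then
\[ N(n_{j}) - \kappa n_{j} = (1-\kappa)n_{j} - j(j+1) \in [0,1), \qquad j \geq 0. \]
The quantity $N(n) - \kappa n$ increases along $D_{j}$ and is non-increasing along $A_{j} \cup B_{j}$, so $N(n) \geq \kappa n$ for every $n$. Now $C$ is covered by $2^{N(n_{j})} \leq 2 \cdot 2^{\kappa n_{j}}$ intervals of length $2^{-n_{j}}$, which gives the first claim. If the digits $\omega_{m}$ are independent fair coin tosses, then the resulting point of $C$ lies in a given half-open dyadic interval of length $2^{-n}$ with probability at most $2^{-N(n)} \leq 2^{-\kappa n}$. Let $\sigma_{0}$ be the joint law of $d-1$ independent such points. The last claim follows from the covers and the mass distribution principle.
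\end{proof}

\subsection{Construction of the measure}\label{measure}
For $x \in \R$ and $n \in \N$, define
\[ V_{n}(x) := \sum_{k \in A,\; k < n} \|2^{k}x\| \quad \text{and} \quad V(x) := \sum_{k \in A} \|2^{k}x\| \in [0,\infty]. \]
These functions are even and $1$-periodic. The triangle inequality for $\|\cdot\|$ gives
\begin{equation}\label{subadd}
|V_{n}(x+y) - V_{n}(x)| \leq V_{n}(y) \leq \min\{V(y),2^{n}|y|\}, \qquad x,y \in \R.
\end{equation}

\begin{lemma}\label{small}
We have $V(2^{m}) \leq 1$ for $m \in \Z$, and $V(y) \leq 2$ for $y \in C$.
\end{lemma}

\begin{proof}
The function $V$ vanishes on $\Z$, and $V(2^{-n}) = V_{n}(2^{-n}) \leq 1$ for $n \in \N$. Next, let $y \in C$ and $k \in A_{j}$. Every $m \in D$ with $m > k$ satisfies $m > n_{j}$, so $\|2^{k}y\| \leq 2^{k-n_{j}}$. As $\max A_{j} = n_{j} - j$, the block $A_{j}$ contributes at most $2^{1-j}$ to $V(y)$. Summing over $j \geq 1$ finishes the proof.
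\end{proof}

Fix a parameter $\lambda > 0$, to be chosen at the very end, and set
\[ d\mu_{N}(x) := Z_{N}^{-1}e^{-\lambda V_{N}(x)} \, dx, \quad \text{where} \quad Z_{N} := \int_{0}^{1} e^{-\lambda V_{N}(x)} \, dx. \]
Viewed as probability measures on $\R/\Z$, the $\mu_{N}$ have a weakly convergent subsequence. Let $\mu$ be its limit, regarded as a $1$-periodic measure on $\R$.

\begin{lemma}\label{properties}
The measure $\mu$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] If $S \subset \R$ is Borel and $V(y) < \infty$, then $\mu(S \pm y) \leq e^{\lambda V(y)}\mu(S)$.
\item[\textup{(b)}] If $I,J$ are adjacent half-open intervals of equal length, then $\mu(J) \leq c\mu(I)$, where $c := 2e^{\lambda}$.
\item[\textup{(c)}] If $x \in \R$ and $n \in \N$, then $\mu((x,x+2^{-n})) \leq e^{2\lambda - \lambda V_{n}(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{subadd}, the density of $\mu_{N}$ at $x \pm y$ is at most $e^{\lambda V(y)}$ times its density at $x$. Hence
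\[ \int \varphi(x \mp y) \, d\mu_{N}(x) \leq e^{\lambda V(y)} \int \varphi \, d\mu_{N} \]
for all continuous, compactly supported $\varphi \geq 0$. This passes to the limit $\mu$ and gives (a).

(b) Let $h$ be the integer power of $2$ with $h \leq |I| < 2h$. Then $J$ is contained in $(I + h) \cup (I + 2h)$ or in $(I - h) \cup (I - 2h)$. Apply (a) and Lemma \ref{small}.

(c) Let $I := (x,x+2^{-n})$ and $N \geq n$. The function $W := V_{N} - V_{n}$ has period $2^{-n}$. By \eqref{subadd}, we have $V_{n} \geq V_{n}(x) - 1$ on $I$, and $V_{n} \leq 1$ on $[0,2^{-n}]$. Therefore
\[ \int_{I} e^{-\lambda V_{N}} \leq e^{\lambda - \lambda V_{n}(x)} \int_{I} e^{-\lambda W} = e^{\lambda - \lambda V_{n}(x)} \int_{0}^{2^{-n}} e^{-\lambda W} \leq e^{2\lambda - \lambda V_{n}(x)} Z_{N}. \]
So the bound holds for $\mu_{N}(I)$. Since $I$ is open, it also holds for $\mu(I)$.
\end{proof}

Write $\rho(x,r) := \mu([x,x+r))$ for $r \geq 0$. By (b),
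\begin{equation}\label{doubling}
(1 + c^{-1})\rho(x,r) \leq \rho(x,2r) \leq (1+c)\rho(x,r).
\end{equation}
Since $\rho(x,1) = 1$, it follows that $\rho(x,r) > 0$ for $r > 0$, and that $\rho(x,r) \to 0$ as $r \to 0$. Thus $\mu$ has full support and no atoms. Iterating \eqref{doubling}, and using that $\rho$ increases with $r$, we also get
\begin{equation}\label{eta}
\rho(x,\tau r) \lesssim \max\{\tau^{\alpha},\tau^{\beta}\} \, \rho(x,r), \qquad \tau,r \geq 0,
\end{equation}
with $\alpha := \log_{2}(1 + c^{-1}) > 0$ and $\beta := \log_{2}(1 + c)$.

\subsection{Construction of the map}
Let $f$ be the increasing homeomorphism of $\R$ with $f(0) = 0$ and $f(b) - f(a) = \mu([a,b))$ for $a < b$. Define
\[ F(x,y) := (f(x),f(x+y_{1}),\ldots,f(x+y_{d-1})), \qquad (x,y) \in \R^{d}. \]
In other words, $F = (f \times \cdots \times f) \circ T$, where $T$ is the invertible linear map $T(x,y) := (x,x+y_{1},\ldots,x+y_{d-1})$. In particular, $F$ is a homeomorphism of $\R^{d}$.

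\section{The relationship between $F$ and $\mu$}\label{relation}

Both quasisymmetry and dimension distortion will be read off from one estimate.

\begin{proposition}\label{key}
If $p = (x,y) \in \R \times E$ and $q \in \R^{d}$, then
\[ |F(q) - F(p)| \sim \rho(x,|q-p|). \]
\end{proposition}

\begin{proof}
Number the coordinates by $0,\ldots,d-1$, put $y_{0} := 0 \in C$, and write $T(q-p) = (u_{0},\ldots,u_{d-1})$. Let $I_{i}$ be the half-open interval with endpoints $x$ and $x + u_{i}$. The $i$th coordinates of $F(p)$ and $F(q)$ are $f(x+y_{i})$ and $f(x+y_{i}+u_{i})$, so
\[ |F_{i}(q) - F_{i}(p)| = \mu(I_{i} + y_{i}) \sim \mu(I_{i}) \sim \rho(x,|u_{i}|). \]
The first comparison is Lemma \ref{properties}(a), used with both signs, since $V(y_{i}) \leq 2$. The second is an equality if $u_{i} \geq 0$, and is Lemma \ref{properties}(b) otherwise. Taking the maximum over $i$ gives $|F(q) - F(p)| \sim \rho(x,\max_{i}|u_{i}|)$. Finally, $\max_{i} |u_{i}| \sim |q-p|$ because $T$ is invertible, and the claim follows from \eqref{eta}.
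\end{proof}

\section{Quasisymmetry and dimension distortion}

\subsection{Quasisymmetry}\label{qs}
Let $p = (x,y)$, $a$ and $b$ be points of $\R \times E$ with $p \neq b$, and put $\tau := |a-p|/|b-p|$. By Proposition \ref{key} and \eqref{eta},
\[ \frac{|F(a) - F(p)|}{|F(b) - F(p)|} \sim \frac{\rho(x,|a-p|)}{\rho(x,|b-p|)} \lesssim \max\{\tau^{\alpha},\tau^{\beta}\}. \]
So $F$ is a quasisymmetric embedding of $\R \times E$ into $\R^{d}$, whatever the value of $\lambda$.

\subsection{Dimension distortion}
With $\theta$ as in \eqref{density}, define
\[ G_{n} := \{x \in [0,1] : V_{n}(x) \geq \theta n/5\} \quad \text{and} \quad G := \bigcap_{m \geq 1} \bigcup_{n \geq m} G_{n}. \]
These Borel sets do not depend on $\lambda$.

\begin{lemma}\label{full}
We have $\calL(G) = 1$.
\end{lemma}

\begin{proof}
The function $\psi(x) := \|x\| - \tfrac{1}{4}$ satisfies $|\psi| \leq 1$ and $\psi(x + \tfrac{1}{2}) = -\psi(x)$. For $1 \leq k < l$, the $1$-periodic function $\psi(2^{k}x)\psi(2^{l}x)$ therefore changes sign under $x \mapsto x + 2^{-k-1}$, and has integral zero over $[0,1]$. By this orthogonality,
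\[ \int_{0}^{1} \Big( V_{n}(x) - \tfrac{1}{4}\card(A \cap [1,n)) \Big)^{2} \, dx \leq n. \]
Together with \eqref{density}, this shows that $V_{n}/n \to \theta/4$ in $L^{2}(\calL)$. Hence $\calL(G_{n}) \to 1$, and each of the sets $\bigcup_{n \geq m} G_{n}$ has full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Given $\epsilon > 0$, choose $\lambda$ so large that $\gamma := 5d/(\lambda\theta) < \epsilon$. In view of Lemmas \ref{size} and \ref{full} and Section \ref{qs}, it remains to show that $\calH^{\gamma}(F(G \times E)) = 0$.

Divide $[0,1]^{d}$ into $2^{dn}$ closed cubes of side $2^{-n}$. Suppose that one of them, say $Q$, contains a point $p = (x,y) \in G_{n} \times E$. By Proposition \ref{key}, \eqref{eta} and Lemma \ref{properties}(c), and since $\mu$ has no atoms,
\[ |F(q) - F(p)| \lesssim \rho(x,2^{-n}) \lesssim e^{-\lambda V_{n}(x)} \leq e^{-\lambda\theta n/5} = e^{-dn/\gamma}, \qquad q \in Q. \]
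So $F(G_{n} \times E)$ is covered by at most $2^{dn}$ sets of diameter $\lesssim e^{-dn/\gamma}$. For any $m$, these covers with $n \geq m$ together cover $F(G \times E)$, and the sum of the $\gamma$th powers of their diameters is
\[ \lesssim \sum_{n \geq m} 2^{dn}e^{-dn}. \]
As $m \to \infty$, both this sum and the diameters tend to zero. Thus $\calH^{\gamma}(F(G \times E)) = 0$. The last sentence of the theorem follows, because $G \times E$ has full measure for every $\calL \times \sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the same $E$, $G$ and $F$. By Lemma \ref{product} below, $G \times E$ has full $\nu$-measure. Hence $\Hd F_{\sharp}\nu \leq \Hd F(G \times E) < \epsilon$.
\end{proof}

\appendix

\section{Hausdorff measure on $[0,1] \times E$}\label{app}

\begin{lemma}\label{product}
The measure $\nu = \calH^{1+t}|_{[0,1] \times E}$ is finite and non-zero, and $\nu(S \times E) = 0$ whenever $S \subset [0,1]$ is Lebesgue null.
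\end{lemma}

\begin{proof}
Let $I$ be an interval of positive length. By Lemma \ref{size}, for all large $j$ the set $I \times E$ is covered by $\lesssim |I|2^{(1+t)n_{j}}$ cubes of side $2^{-n_{j}}$. So $\calH^{1+t}(I \times E) \lesssim |I|$. This shows that $\nu$ is finite. It also gives $\nu(S \times E) = 0$, upon covering $S$ by intervals of small total length. Finally, $\nu \neq 0$ by the mass distribution principle applied to $\calL \times \sigma_{0}$.
\end{proof}

\end{document}
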